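# A short proof of the Kneser–Tits conjecture for $E_{8,2}^{66}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parimala, Tignol and Weiss described the multipliers of the quadratic forms of types $E_7$ and $E_8$, and proved the Kneser–Tits conjecture for groups of index $E_{8,2}^{66}$. We give a short proof of both theorems, uniform in the characteristic. The first reduces to solving two linear equations in two unknowns, which also shows that every multiplier is a product of two norms. The second then follows from a computation in $\mathrm{SL}_2$ and $\mathrm{SU}_3$.

## 1. Introduction

Let $K$ be any field. For a quadratic form $q$ over $K$, let $G(q)=\{\gamma\in K^\times:\gamma q\cong q\}$ be its group of multipliers. Let $\mathrm{Hyp}_2(q)$ be the subgroup of $K^\times$ generated by the squares and by the norms from quadratic extensions, separable or not, over which $q$ is hyperbolic.

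**Theorem A.** *Let $q$ be an anisotropic quadratic form with trivial discriminant. Suppose that either*

1. *$\dim q=8$ and the Clifford invariant of $q$ has index $2$, or*
2. *$\dim q=12$ and the Clifford invariant of $q$ is trivial.*

*Then $G(q)=\mathrm{Hyp}_2(q)$. More precisely, every $\gamma\in G(q)$ is a product $N_{E/K}(x)N_{F/K}(y)$, where $E$ and $F$ are separable quadratic extensions over which $q$ is hyperbolic.*

**Theorem B.** *If $\mathbf G$ is an absolutely simple $K$-group with Tits index $E_{8,2}^{66}$, then $\mathbf G(K)$ is generated by its root groups.*

### Previous proofs

Theorem B and the equality in Theorem A are due to Parimala, Tignol and Weiss [PTW, Theorems 1.1 and 1.2]. After common preliminaries, their paper gives three arguments.

* In §3, both theorems are proved in all characteristics using Moufang quadrangles and quadrangular algebras [TW, W1]. The proof relies on Weiss's results on the automorphism groups of quadrangles of type $E_7$ [W2].
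* In §4, an argument of Garibaldi deduces Theorem B from a weak form of Theorem A, in which splitting extensions of any finite degree are allowed. It uses Merkurjev's computation of $R$-equivalence on adjoint classical groups [Me]. It also uses Gille's theorems identifying the Whitehead group with the group of $R$-equivalence classes and reducing to characteristic $0$ [Gi, 7.2, 7.3].
* In §5, Theorem A is deduced from its weak form in characteristic $\ne2$, using triality and a norm principle for spinor norms of skew-hermitian forms.

Archita and Becher [AB] have since given a short proof of the weak form in characteristic $\neq 2$, for all forms of height at most $2$. Their proof uses biquadratic extensions, and their symbol $\mathrm{Hyp}_2$ allows towers of quadratic extensions. Voronetsky [V] gives an elementary proof, over semilocal rings, that the Whitehead group is solvable. See [Č, §2] for a current account of the $R$-equivalence method.

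### What is new

The main new step is Lemma 2, on two quaternion algebras with a common subfield. It produces quadratic splitting fields directly. It also gives the last sentence of Theorem A, which to my knowledge is new: two norms suffice, and inseparable extensions are never needed.

Separability then allows us to realize each of these norms as the multiplier of an explicit element of a subgroup $\mathrm{SU}_3$ of $\mathbf G$.

The proof therefore needs no quadrangular algebras, buildings, $R$-equivalence, triality or reduction to characteristic $0$. It assumes no result of [PTW]. Its inputs are basic quadratic form theory, the Albert–Draxl theorem on biquaternion algebras, and the standard structure theory of reductive groups.

Some ideas are borrowed. Lemma 3 is a theorem of Pfister, reproved here for completeness. Lemma 4 adapts the argument of [PTW, Proposition 2.16]. Correcting first the multiplier and then a product of reflections is the plan of [PTW, §3], and our root-theoretic setting is that of [PTW, §4].

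## 2. Proof of Theorem A

All forms have even dimension and nondegenerate polar form $b$. We write $c(\varphi)$ for the Clifford invariant of $\varphi$. We write $N_L$ and $N_Q$ for the norm forms of a separable quadratic extension $L$ and a quaternion algebra $Q$. The multipliers of these norm forms are their nonzero values.

We use Witt cancellation, additivity of the discriminant, and additivity of $c$ on forms of trivial discriminant. We also use three classical facts, valid in every characteristic.

**(F1)** An anisotropic binary form representing $a\neq0$ is isometric to $aN_L$, where $L$ is its discriminant field. A $4$-dimensional form of trivial discriminant is isometric to some $aN_Q$, and its Clifford invariant is $[Q]$. It is anisotropic if $Q$ is a division algebra, and hyperbolic otherwise. See [EKM, §§12–14].

**(F2)** If an anisotropic form $\varphi$ becomes isotropic over a separable quadratic extension $L$, then $\varphi\cong aN_L\perp\varphi'$ for some $a$ and $\varphi'$ [EKM, 34.8].

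**(F3)** (Albert, Draxl.) A $6$-dimensional form of trivial discriminant whose Clifford invariant has index at most $2$ is isotropic [KMRT, (16.5)]. Two quaternion division algebras whose tensor product is not a division algebra have a common separable quadratic subfield [EKM, 98.19], [BGT].

In an anisotropic space, each $u\ne0$ defines a reflection
$$\tau_u(w)=w-\frac{b(w,u)}{\varphi(u)}\,u .$$
Two independent vectors $v,w$ with $b(v,w)\ne0$ span a nondegenerate plane. Given any nonzero $v,w$, some vector is orthogonal to neither, because a vector space is not the union of two hyperplanes.

**Lemma 1.** *If $\varphi$ is anisotropic and $v,w\ne0$, there is $w'$ with $\varphi(w')=\varphi(w)$ and $b(v,w')\ne0$.*

*Proof.* If $b(v,w)\ne0$, take $w'=w$. Otherwise take $w'=\tau_u(w)$, with $u$ orthogonal to neither $v$ nor $w$. ∎

**Lemma 2 (two norms).** *Let $Q_1,Q_2$ be quaternion division algebras with a common separable quadratic subfield $E$. Let $\gamma\in K^\times$ be a reduced norm from both. Then $\gamma\in N_E(E^\times)N_F(F^\times)$ for some common separable quadratic subfield $F$.*

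*Proof.* We choose $x_i\in Q_i$ of norm $\gamma$ so that the two $K$-linear forms
$$\ell_i:E\to K,\qquad \ell_i(e)=\operatorname{Trd}(ex_i)=b(\bar e,x_i)$$
are linearly independent. First choose $x_1$ with $\ell_1(1)\ne0$, and let $e_0$ span $\ker\ell_1$. Then choose $x_2$ with $\ell_2(e_0)\ne0$. Both choices are possible by Lemma 1.

Now solve $\ell_1(e)=\ell_2(e)=1$ for $e\in E$. Both $ex_1$ and $ex_2$ are roots of
$$p(X)=X^2-X+\gamma N_E(e).$$
If $p$ is irreducible, the field $F=K[X]/(p)$ is separable and embeds in $Q_1$ and $Q_2$. Moreover $\gamma N_E(e)$ is a norm from $F$, as required. If $p$ is reducible, then $ex_1\in K$, since $Q_1$ is a division algebra. Then $x_1\in E$ and $\gamma=N_E(x_1)$, so we can take $F=E$. ∎

The next two lemmas find the algebras $Q_1$ and $Q_2$.

**Lemma 3** (Pfister [Pf, p. 123] in characteristic $\neq2$). *A $10$-dimensional form $\varphi$ with trivial discriminant and trivial Clifford invariant is isotropic.*

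*Proof.* Suppose that $\varphi$ is anisotropic. Write $\varphi=\psi\perp\chi$ with $\dim\psi=6$ and $\dim\chi=4$. If $\chi$ has trivial discriminant, then so does $\psi$, and $c(\psi)=c(\chi)$ has index at most $2$. This contradicts (F3). So $\varphi$ has no $4$-dimensional subform of trivial discriminant.

Hence $\psi$ and $\chi$ have the same discriminant field $L$. The same reasoning over $L$ shows that $\psi_L$ is isotropic. By (F2), $\psi\cong aN_L\perp\chi'$. But $\chi'$ has dimension $4$ and trivial discriminant, a contradiction. ∎

**Lemma 4.** *Let $q$ be as in Theorem A and let $\gamma\in G(q)$. Then $q\cong aN_Q\perp q'$, where $Q$ is a quaternion division algebra and $\gamma\in G(N_Q)\cap G(q')$.*

*Proof.* We first find a subform $a_1N_L$ of $q$ with $\gamma\in N_L(L^\times)$. If $\gamma$ is a square, any nondegenerate plane will do. Otherwise fix $v\ne0$. Since $\gamma\in G(q)$, Lemma 1 gives $w$ with $q(w)=\gamma q(v)$ and $b(v,w)\ne0$. As $\gamma$ is not a square, $v$ and $w$ are independent. The form on their span is $q(v)N_L$ for some $L$, and $N_L$ represents $\gamma$.

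Write $q\cong a_1N_L\perp\psi$. The form $\psi_L$ is Witt equivalent to $q_L$ and has dimension $6$ or $10$. It is therefore isotropic, by (F3) or Lemma 3 respectively. By (F2),
$$q\cong(a_1N_L\perp a_2N_L)\perp q'.$$
The form in parentheses is anisotropic, has trivial discriminant and has $\gamma$ as a multiplier. It is $aN_Q$ by (F1). Witt cancellation gives $\gamma q'\cong q'$. ∎

*Proof of Theorem A.* Let $\gamma\in G(q)$. In case (1), Lemma 4 and (F1) give
$$q\cong a_1N_{Q_1}\perp a_2N_{Q_2},\qquad [Q_1]+[Q_2]=c(q).$$
In case (2), the form $q'$ of Lemma 4 falls under case (1), so
$$q\cong a_1N_{Q_1}\perp a_2N_{Q_2}\perp a_3N_{Q_3},\qquad [Q_1]+[Q_2]=[Q_3].$$
In both cases the $Q_i$ are division algebras, and $\gamma$ is a reduced norm from each of them. Moreover $Q_1\otimes Q_2$ has index $2$, and any field that splits $Q_1$ and $Q_2$ makes $q$ hyperbolic. Now (F3) and Lemma 2 give the required factorization of $\gamma$.

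The inclusion $\mathrm{Hyp}_2(q)\subset G(q)$ is the standard transfer argument. Let $F=K(x)$ be any quadratic extension with $q_F$ hyperbolic. Define a $K$-linear map $s:F\to K$ by $s(1)=1$ and $s(x)=0$. Then $s\circ q_F\cong q\perp-N_{F/K}(x)q$ has a totally isotropic subspace of half its dimension. It is thus hyperbolic, so $N_{F/K}(x)\in G(q)$. Squares clearly lie in $G(q)$. ∎

## 3. Proof of Theorem B

### The setting

We recall the standard description of $\mathbf G$; see [Bo, §§20–22] and [T1]. Let $K_s$ be a separable closure of $K$, with Galois group $\Gamma$. Let $S$ be a maximal split torus of $\mathbf G$, let $Z$ be its centralizer, and put $H=[Z,Z]$.

For a relative root $a$, the root group $U_a$ is generated over $K_s$ by the absolute root subgroups whose roots restrict to $a$ or $2a$. Let $\mathbf G^+$ be the subgroup generated by all $U_a(K)$. As for any reductive group,
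$$\mathbf G(K)=\mathbf G^+\cdot Z(K)$$
[SGA3, XXVI, 5.2]. Put $Z^+=Z(K)\cap\mathbf G^+$. **We must show that $Z^+=Z(K)$.**

Let $T\supset S$ be a maximal $K$-torus. We identify its character and cocharacter lattices with the $E_8$ lattice $\Lambda$, so that each root equals its coroot. In the orthonormal coordinates of [Bou, Plate VII], the roots are
$$\pm\varepsilon_i\pm\varepsilon_j\ \ (i\neq j),\qquad \tfrac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_8)\ \text{ with an even number of minus signs.}$$
The index $E_{8,2}^{66}$ says that the simple roots trivial on $S$ are $\alpha_2,\dots,\alpha_7$. They form a base of the subsystem $\{\pm\varepsilon_i\pm\varepsilon_j: i<j\le6\}$ of type $D_6$. So the cocharacter lattice of $S$ is $\Lambda\cap(\mathbb R\varepsilon_7+\mathbb R\varepsilon_8)$, with basis $\varepsilon_8\pm\varepsilon_7$. In particular, $\Gamma$ fixes $\varepsilon_7$ and $\varepsilon_8$.

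The group $H$ is anisotropic and simply connected of type $D_6$, and $Z=SH$. The centre of $Z$ is the common kernel of $\alpha_2,\dots,\alpha_7$ in $T$. This kernel equals $S$, because the simple roots form a basis of $\Lambda$.

Let $V\subset\operatorname{Lie}\mathbf G$ be the weight space of $S$ whose roots are $\varepsilon_7\pm\varepsilon_i$ for $1\le i\le6$. Let $\rho:Z\to\mathrm{GL}(V)$ be the adjoint action. Over $K_s$, the weights show that $V$ is the vector representation of $H\cong\mathrm{Spin}_{12}$. Its invariant quadratic forms make up a line. By Galois descent this line is spanned by a form $q$ defined over $K$, and $H=\mathrm{Spin}(q)$. Since $S$ acts by scalars, $Z$ acts by similitudes of $q$.

The form $q$ is anisotropic because $H$ is. The $32$ roots with last coordinates $(\frac12,\frac12)$ give another weight space of $S$, which is a half-spin representation of $H$ defined over $K$. Such a representation exists only if the discriminant and Clifford invariant of $q$ are trivial [T2], [KMRT, §27]. Thus $q$ is as in Theorem A(2).

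### Choosing the torus

Take any decomposition $V=P_1\perp\dots\perp P_6$ into planes, with $q|_{P_i}\cong a_iN_{L_i}$. Let $T$ be the product of $S$ and the preimage in $H$ of $\prod\mathrm{SO}(P_i)$. This is a maximal $K$-torus. The description above applies to it, with the same $V$, since maximal tori of $Z$ are conjugate under $Z(K_s)$.

The root spaces of $T$ in $V\otimes K_s$ are the isotropic lines of the planes $P_i\otimes K_s$. The two lines in one plane have opposite weights on $T\cap H$. After permuting $\varepsilon_1,\dots,\varepsilon_6$, we may therefore assume that the lines of $P_i$ have roots $\varepsilon_7\pm\varepsilon_i$. An element $\sigma\in\Gamma$ swaps these lines exactly when it is nontrivial on $L_i$. Hence, for $i\le 6$,
$$\sigma(\varepsilon_i)=\begin{cases}\ \ \varepsilon_i&\text{if $\sigma$ is trivial on $L_i$,}\\-\varepsilon_i&\text{otherwise.}\end{cases}\tag{$*$}$$

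### Elements of $Z^+$

The following use of rank-one subgroups is classical; compare [St, §11].

**Lemma 5.** *Let $T\supset S$ be a maximal $K$-torus, and let $\alpha$ be a root that is nontrivial on $S$.*

*(a) If $\Gamma$ fixes $\alpha$, then $\alpha^\vee(x)\in Z^+$ for all $x\in K^\times$.*

*(b) Suppose that the $\Gamma$-orbit of $\alpha$ is $\{\alpha,\beta\}$, with $(\alpha,\beta)\in\{0,-1\}$. Let $F$ be the quadratic extension over which $\alpha$ is defined. Then $\alpha^\vee(x)\beta^\vee(\bar x)\in Z^+$ for all $x\in F^\times$.*

*Proof.* The orbit of $\alpha$ is a $\Gamma$-stable base of a closed subsystem of type $A_1$, $A_1\times A_1$ or $A_2$. The corresponding semisimple subgroup is therefore defined over $K$ and quasi-split. Its simply connected cover $M$ is $\mathrm{SL}_2$, $R_{F/K}\mathrm{SL}_2$ or the quasi-split $\mathrm{SU}_3$ of $F/K$, respectively.

All roots in the orbit have the same restriction $a\ne0$ to $S$. So the upper and lower unitriangular subgroups of $M(K)$ map into $U_a(K)$ and $U_{-a}(K)$. The formula for our element, read in $M$, defines a $\Gamma$-invariant diagonal element. Finally, every diagonal element of $M(K)$ is a product of unitriangular ones.

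This last fact is familiar for $\mathrm{SL}_2$. We recall the check for $\mathrm{SU}_3$, using the hermitian form $\bar v_1w_3+\bar v_2w_2+\bar v_3w_1$. The upper unitriangular elements are
$$\begin{pmatrix}1&r&d\\0&1&-\bar r\\0&0&1\end{pmatrix},\qquad d+\bar d+r\bar r=0 .$$
If $d\ne0$, multiplying on both sides by suitable lower unitriangular elements gives an antidiagonal element $m(d)$, by the Bruhat decomposition. Its top right entry is still $d$. Given $x\in F^\times$, choose $d\ne0$ of trace $0$, and scale it so that $xd$ has trace $0$ or $-1$. Then $m(d)$ and $m(xd)$ both exist, with $r\in\{0,1\}$. The product $m(xd)m(d)^{-1}$ is $\operatorname{diag}(x,\bar x/x,1/\bar x)$, the general diagonal element. ∎

Note that the element in (b) acts on the root space of a root $\delta$ by the scalar $x^{(\delta,\alpha)}\bar x^{(\delta,\beta)}$.

### The proof

**Step 1. $\rho(Z^+)$ contains the nonzero scalars, and $Z^+$ contains the kernel of $\rho$ on $Z(K)$.**

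Lemma 5(a), applied to $\varepsilon_8\pm\varepsilon_7$, gives $S(K)\subset Z^+$. The element $(\varepsilon_8+\varepsilon_7)^\vee(x)$ acts on $V$ by the scalar $x$.

Suppose that $z\in Z(K)$ and $\rho(z)=1$. Over an algebraic closure, write $z=sh$ with $s\in S$ and $h\in H$. Then $\rho(h)$ is scalar, so $h$ is central in $H=\mathrm{Spin}(q)$. Thus $z$ is central in $Z$, and $z\in S(K)$.

**Step 2. $\rho(Z^+)$ contains $\mathrm{SO}(q)(K)$.** Here $\mathrm{SO}(q)$ is the identity component of the orthogonal group.

Let $P\subset V$ be a nondegenerate plane, with $q|_P\cong aN_L$. Choose $T$ as above with $P_1=P$. By $(*)$, the orthogonal roots
$$\alpha=\varepsilon_7+\varepsilon_1,\qquad\beta=\varepsilon_7-\varepsilon_1$$
satisfy the hypothesis of Lemma 5(b), with field $L$. For $x\in L^\times$, the resulting element of $Z^+$ acts by $x^2$ and $\bar x^2$ on the two isotropic lines of $P\otimes L$, and by $x\bar x$ on $P^\perp$.

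Divide by the scalar $x\bar x$, using Step 1. We obtain the rotation of $P$ with eigenvalues $x/\bar x$ and $\bar x/x$, extended by the identity on $P^\perp$. By Hilbert's Theorem 90, every element of $\mathrm{SO}(P)(K)$ arises in this way.

Consequently $\tau_u\tau_v\in\rho(Z^+)$ whenever $b(u,v)\ne0$. For arbitrary nonzero $u,v$, take $w$ orthogonal to neither and write $\tau_u\tau_v=(\tau_u\tau_w)(\tau_w\tau_v)$.

These products generate $\mathrm{SO}(q)(K)$, by the easy anisotropic case of the Cartan–Dieudonné theorem. Indeed, if an isometry $g$ moves $v$, then $\tau_{gv-v}\,g$ fixes $v$ and every vector fixed by $g$. By induction $g$ is a product of reflections, and their number is even if $g\in\mathrm{SO}(q)(K)$.

**Step 3. Every element of $G(q)$ is the multiplier of an element of $\rho(Z^+)$.**

By Theorem A, it suffices to treat $x\bar x$ for $x\in F^\times$, where $F/K$ is separable quadratic and $q_F$ is hyperbolic. Repeated use of (F2) gives a decomposition $V=P_1\perp\dots\perp P_6$ with all $L_i=F$. Take the corresponding torus, and put
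$$\alpha=\tfrac12(\varepsilon_1+\dots+\varepsilon_6+\varepsilon_7+\varepsilon_8),\qquad
\beta=\tfrac12(-\varepsilon_1-\dots-\varepsilon_6+\varepsilon_7+\varepsilon_8).$$
By $(*)$, these roots form a $\Gamma$-orbit with field $F$, and $(\alpha,\beta)=-1$. So $\alpha^\vee(x)\beta^\vee(\bar x)\in Z^+$ by Lemma 5(b). This element acts by $x$ on the root space of $\varepsilon_7+\varepsilon_i$ and by $\bar x$ on that of $\varepsilon_7-\varepsilon_i$. These are the two isotropic lines of $P_i\otimes F$, so its multiplier is $x\bar x$.

**Conclusion.** Let $z\in Z(K)$. By Step 3, after multiplying $z$ by an element of $Z^+$, we may assume that $\rho(z)$ is an isometry. Over an algebraic closure, $\rho(z)=\lambda\rho(h)$ with $\lambda$ a scalar and $h\in H$. Then $\lambda^2=1$, and $\pm1\in\mathrm{SO}(q)$, so $\rho(z)\in\mathrm{SO}(q)(K)$. By Step 2, we may further assume that $\rho(z)=1$. Then $z\in Z^+$ by Step 1. Hence $Z^+=Z(K)$, and $\mathbf G(K)=\mathbf G^+$. ∎
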